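\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setenumerate{label=(\alph*), font=\normalfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bbk}{\Bbbk}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}

\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\rdim}{\operatorname{rdim}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cha}{\operatorname{char}}
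\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Representations of finite plane Cremona groups]
{Representations of finite subgroups of the plane Cremona group:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Duncan, Heath and Urech determined, over every field, the largest
representation dimension of a finite subgroup of the plane Cremona group.
It is $6$ or $8$ in characteristic $0$, and there is no bound in positive
characteristic.
We give a short proof of their theorem that uses no classification of
finite groups and no computer calculation.
All conic bundles are treated at once, by taking global sections of a
vector bundle of rank three on the projective line.
\end{abstract}

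\maketitle

\section{Introduction}
\label{sec:intro}

Fix a field $\bbk$.
The birational self-maps of $\bbP^2_\bbk$ form the
\emph{plane Cremona group} $\Cr_2(\bbk)$.

The finite subgroups of $\Cr_2(\bbk)$ are a classical subject.
The lists of Dolgachev and Iskovskikh \cite{DolIsk} for $\bbk=\bbC$ are
long, and so it is useful to have uniform statements that hold for all the
groups on them.
One example is Serre's bound on their orders over fields such as
number fields \cite{Serre}.
Another concerns linear representations.
For a finite group $G$, the \emph{representation dimension}
$\rdim_\bbk(G)$ is the least dimension of a faithful representation of $G$
over $\bbk$. Put
\[
c_2(\bbk) := \sup \left\{ \rdim_\bbk(G) \mid
G \subseteq \Cr_2(\bbk) \textrm{ finite} \right\} .
\]
Urech \cite[Theorem~1.7]{Urech} obtained the estimate $c_2(\bbC) \le 48$.
The exact value is the main theorem of Duncan, Heath and Urech:

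\begin{thm}[{\cite[Theorem~1.2]{DHU}}] \label{thm:main}
For every field $\bbk$,
\[
c_2(\bbk) =
\begin{cases}
\infty & \textrm{if $\cha(\bbk) > 0$,}\\
8 & \textrm{if $\cha(\bbk) = 0$ and $\sqrt{-3} \in \bbk$,}\\
6 & \textrm{if $\cha(\bbk) = 0$ and $\sqrt{-3} \notin \bbk$.}
\end{cases}
\]
\end{thm}

Our aim is to simplify the proof in \cite{DHU}, which is the only one
we know of.
In characteristic $0$, both proofs begin with the theorem of Manin and
Iskovskikh, which lets $G$ act on a del Pezzo surface or a conic bundle.
Most of the work in \cite{DHU} goes into conic bundles, which are divided
into three classes.
Two are handled through automorphism groups of weighted projective spaces.
The third requires an appendix that goes through the extensions of finite
subgroups of $\PGL_2(\bbk)$ by $C_2$ and $C_2^2$ and finds a
representation of each.
We replace all of this with one statement, whose proof needs only
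the splitting of vector bundles on a line.

\begin{thm} \label{thm:bundle}
Suppose $\cha(\bbk)=0$ and a finite group $G$ acts on $\bbP^1_\bbk$ with
kernel $N$.
If $N$ acts faithfully on some $G$-equivariant vector bundle of rank $r$
on $\bbP^1_\bbk$, then
\[
\rdim_\bbk(G) \le \max\{2r,\ r+3\} .
\]
\end{thm}

A conic bundle supplies such a vector bundle with $r=3$, and both terms
then equal $6$.

There are two further simplifications.
For subgroups of $\PGL_3(\bbk)$, a trace computation takes the place of
Blichfeldt's classification.
In positive characteristic, a commutator computation takes the place of
the model theory in \cite{DHU}; here the idea is due to
Cornulier \cite{Cornulier} and Mathieu \cite{Mathieu}.
From \cite{DHU} we keep the use of adjoint representations and of
anticanonical rings, and, with small changes, the groups that attain the
values $6$ and $8$.
We prove everything we need about these, so no result of \cite{DHU} is
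assumed.

We collect conventions in \S\ref{sec:prelim} and dispose of positive
characteristic in \S\ref{sec:poschar}.
The lower bound $6$ is proved in \S\ref{sec:torus}, and
\S\ref{sec:pgl} treats $\PGL_3(\bbk)$.
Theorem~\ref{thm:bundle} is proved in \S\ref{sec:bundles}, and
the proof of Theorem~\ref{thm:main} is completed in \S\ref{sec:cr2}.

\section{Preliminaries}
\label{sec:prelim}

Except in \S\ref{sec:poschar}, the field $\bbk$ has characteristic $0$.
Varieties, morphisms and actions are defined over $\bbk$, and
\emph{rational} means rational over $\bbk$.
We write $\overline{X}$ for the base change of $X$ to an algebraic closure
$\bar{\bbk}$, and $C_n$ for the cyclic group of order $n$.

If $G$ acts on a smooth variety $X$, then the tangent bundle $T_X$ and all
powers of the canonical bundle $\omega_X$ are naturally $G$-equivariant.
The group $\PGL_n(\bbk)$ acts by conjugation on the matrix algebra
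$M_n(\bbk)$. Its action on the subspace $\fsl_n(\bbk)$ of dimension
$n^2-1$ is faithful.

Both of the lower bounds in characteristic $0$ come from the following
standard observation, which is also used in \cite[\S\S5--6]{DHU}.

\begin{lem} \label{lem:orbit}
Let $A$ be an abelian normal subgroup of a finite group $G$, and suppose
the exponent of $A$ is a prime power $q$.
If every character of order $q$ in $A^\vee=\Hom(A,\bar{\bbk}^\times)$ has
at least $m$ conjugates under $G$, then $\rdim_\bbk(G) \ge m$.
\end{lem}

\begin{proof}
Let $V$ be a faithful representation of $G$.
The characters of $A$ occurring in $V \otimes \bar{\bbk}$ generate
$A^\vee$, so one of them has order $q$.
All of its conjugates occur as well.
\end{proof}

\section{Positive Characteristic}
\label{sec:poschar}

Cornulier \cite{Cornulier} proved non-linearity results in characteristic
$0$ using groups of triangular automorphisms of large nilpotency class.
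Mathieu \cite{Mathieu} used the analogous groups in characteristic $p$.
We adapt their computation.

\begin{prop} \label{prop:poschar}
If $\cha(\bbk)=p>0$, then $c_2(\bbk)=\infty$.
\end{prop}

\begin{proof}
For $a \in \bbk$ and $h \in \bbk[x]$, define elements of $\Cr_2(\bbk)$ by
\[
t_a(x,y) = (x+a,y), \qquad u_h(x,y) = (x,y+h(x)) .
\]
The $u_h$ form an infinite elementary abelian $p$-group, which has finite
subgroups of unbounded order.
If $\bbk$ is finite, then so is each $\GL_n(\bbk)$, and we are done.

Suppose $\bbk$ is infinite and let $m \ge 1$.
Choose $a_1,\ldots,a_m \in \bbk$ linearly independent over $\bbF_p$, let
$W$ be their $\bbF_p$-span, and put
$f = \prod_{w \in W \setminus \{0\}} (x-w)$.
Let $M$ be the $\bbF_p$-span of the polynomials $f(x+w)$ for $w \in W$.
The maps $t_wu_h$ with $w \in W$ and $h \in M$ form a finite $p$-group $G$.
We have
\[
t_a^{-1}u_ht_au_h^{-1} = u_{\Delta_a h},
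\quad \textrm{where } (\Delta_a h)(x) = h(x+a)-h(x) .
\]
Since $f$ vanishes on $W \setminus \{0\}$,
\[
(\Delta_{a_1} \cdots \Delta_{a_m} f)(0) = (-1)^m f(0) \ne 0 .
\]
Hence $G$ has nilpotency class at least $m+1$.
A finite $p$-subgroup of $\GL_n(\bbk)$ is conjugate to a group of
unitriangular matrices, so its class is at most $n-1$.
Therefore $\rdim_\bbk(G) \ge m+2$.
\end{proof}

\section{A Bound from an Algebraic Torus}
\label{sec:torus}

The group below has index $2$ in the one used for
\cite[Theorem~5.4]{DHU}. Its orbits on characters can be read off by hand.

\begin{prop} \label{prop:six}
We have $c_2(\bbk) \ge 6$.
\end{prop}

\begin{proof}
Let $S$ be the circle $x^2+y^2=1$ with its usual group law.
It is a rational curve, and $(0,1) \in S(\bbk)$ generates a subgroup
$C_4$.
Thus $A = C_4^2$ acts by translations on the rational surface $S \times S$.
It is normalized by the group automorphism $\sigma(u,v)=(uv^{-1},u)$,
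which has order $6$.
So $G = A \rtimes \langle \sigma \rangle$ is a finite subgroup of
$\Cr_2(\bbk)$.

In additive notation $\sigma^2-\sigma+1=0$, whence $\sigma^3=-1$ and
$1+\sigma^2+\sigma^4=0$. These relations also hold on $A^\vee$.
A character fixed by $\sigma^3$ is therefore killed by $2$, and a
character fixed by $\sigma^2$ is killed by $3$.
So a character of order $4$ has trivial stabilizer in
$\langle \sigma \rangle$, and Lemma~\ref{lem:orbit} gives
$\rdim_\bbk(G) \ge 6$.
\end{proof}

\section{The Projective Plane}
\label{sec:pgl}

The dependence on $\sqrt{-3}$ comes entirely from $\PGL_3(\bbk)$.
As in \cite[Proposition~6.2]{DHU}, the value $8$ is attained by the
classical Hessian group.

\begin{prop} \label{prop:eight}
If $\sqrt{-3} \in \bbk$, then $\PGL_3(\bbk)$ has a finite subgroup $G$
with $\rdim_\bbk(G) \ge 8$.
\end{prop}

\begin{proof}
Let $\zeta \in \bbk$ be a primitive cube root of unity, and index the
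standard basis of $\bbk^3$ by $\bbZ/3\bbZ=\{0,1,2\}$.
Consider the invertible matrices
\[
D = \diag(1,\zeta,\zeta^2), \quad P : e_i \mapsto e_{i+1}, \quad
U = \diag(1,1,\zeta), \quad F = (\zeta^{ij})_{i,j} .
\]
As $DP=\zeta PD$, the group $\Gamma=\langle D,P \rangle$ has order $27$
and its image $A$ in $\PGL_3(\bbk)$ is isomorphic to $C_3^2$.
Moreover,
\[
UDU^{-1}=D, \quad UPU^{-1}=PD, \quad FDF^{-1}=P^{-1}, \quad FPF^{-1}=D .
\]
So the image $G$ of $\langle D,P,U,F \rangle$ in $\PGL_3(\bbk)$ acts on
$\Gamma$ by conjugation.
This action is faithful because $\Gamma$ spans $M_3(\bbk)$, and thus $G$
is finite.
On $A$, the elements $U$ and $F$ induce the generators
$\left(\begin{smallmatrix} 1&1\\0&1 \end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix} 0&1\\-1&0 \end{smallmatrix}\right)$
of $\SL_2(\bbF_3)$.
Hence the eight non-trivial characters of $A$ are conjugate under $G$,
and Lemma~\ref{lem:orbit} applies.
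\end{proof}

\begin{prop} \label{prop:plane}
If $\sqrt{-3} \notin \bbk$, then $\rdim_\bbk(G) \le 6$ for every finite
subgroup $G$ of $\PGL_3(\bbk)$.
\end{prop}

\begin{proof}
Let $H$ be the kernel of $\det : G \to \bbk^\times/(\bbk^\times)^3$.
The only cube root of unity in $\bbk$ is $1$, so each element of $H$ has a
unique lift to $\SL_3(\bbk)$. We thus regard $H$ as a subgroup of
$\SL_3(\bbk)$, and we may assume that $H \ne G$.

Let $B \in \GL_3(\bbk)$ represent any element of $G \setminus H$.
We claim that $\tr(B)=0$.
Let $\lambda \in \bar{\bbk}$ be a cube root of $\det(B)$, so that
$[\bbk(\lambda):\bbk]=3$.
The matrix $B/\lambda$ has determinant $1$ and a scalar power, so it has
finite order. Hence $\tr(B)/\lambda$ is a sum of roots of unity.
If $\tr(B) \ne 0$, then $\bbk(\lambda)$ lies in a cyclotomic extension of
$\bbk$, and so is Galois over $\bbk$.
It then contains a primitive cube root of unity, which has degree $2$ over
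$\bbk$. This is impossible, and the claim follows.

Now fix such a $B$; its class in $G/H$ has order $3$.
Let $R \subseteq M_3(\bbk)$ be the linear span of $H$.
As a quotient of $\bbk[H]$, it is a semisimple algebra.
The form $\tr(uv)$ is non-degenerate on $R$. Indeed, its radical is an
ideal whose elements satisfy $\tr(u^n)=0$ for all $n \ge 1$, and so are
nilpotent.

The sum $R+BR+B^2R$ is direct.
To see this, suppose $u_0+Bu_1+B^2u_2=0$ with $u_i \in R$.
Multiply by $B^{-i}$ on the left and by $v \in R$ on the right.
By the claim, the trace vanishes on $B^jR$ whenever $3 \nmid j$.
So $\tr(u_iv)=0$ for all $v \in R$, and $u_i=0$.
In particular, $\dim R \le 3$.

Since $G/H$ is abelian, conjugation by $G$ preserves each coset of $H$,
and hence each subspace $B^iR$.
We obtain a $G$-stable subspace $V \subseteq M_3(\bbk)$ of dimension $6$:
take $R \oplus BR$ if $\dim R=3$, take $R \oplus BR \oplus B^2R$ if
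$\dim R=2$, and take a $G$-stable complement of the latter if $\dim R=1$.
The centralizer of a non-scalar $3 \times 3$ matrix has dimension at most
$5$, so $G$ acts faithfully on $V$.
\end{proof}

\section{Vector Bundles on the Projective Line}
\label{sec:bundles}

Over any field, a vector bundle on $\bbP^1$ is a direct sum of line bundles
$\cO(a)$; see \cite{Grothendieck}, or \cite{HM} for an elementary proof.
The bundle $\cO(1)$ need not be $G$-equivariant, but
$\omega_{\bbP^1} \cong \cO(-2)$ always is.
This allows us to reduce the degrees $a$ modulo $2$.
The same distinction between even and odd degrees appears in the
description of equivariant bundles on the complex projective line by
Biswas, Kumar and Parameswaran \cite[Proposition~3.5]{BKP}.

\begin{proof}[Proof of Theorem~\ref{thm:bundle}]
Write the given bundle as $\cE = \bigoplus_a \cO(a)^{\oplus r_a}$.
There is no non-zero map $\cO(b) \to \cO(c)$ for $b>c$.
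Hence the subbundles $\cE_a = \bigoplus_{b \ge a} \cO(b)^{\oplus r_b}$,
which form the Harder--Narasimhan filtration, are $G$-stable.
Define a $G$-equivariant bundle
\[
\cF := \bigoplus_a \ (\cE_a/\cE_{a+1}) \otimes
\omega_{\bbP^1}^{\otimes \lfloor a/2 \rfloor} .
\]
Forgetting the action, we have
$\cF \cong \cO^{\oplus (r-s)} \oplus \cO(1)^{\oplus s}$ for some
$0 \le s \le r$.
So $V := H^0(\bbP^1,\cF)$ is a representation of $G$ over $\bbk$ of
dimension $r+s$.

We first show that $N$ acts faithfully on $V$.
Suppose $g \in N$ acts trivially on $V$.
Then $g$ acts trivially on $\cF$, which is generated by global sections.
As $N$ acts trivially on $\omega_{\bbP^1}$, the element $g$ acts
trivially on every $\cE_a/\cE_{a+1}$.
Its action on $\cE$ is thus unipotent and of finite order, hence trivial
because $\cha(\bbk)=0$. So $g=1$.

If $s=0$, let $G$ act on $\fsl_2(\bbk)$ through
$G/N \subseteq \PGL_2(\bbk)$.
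Then $V \oplus \fsl_2(\bbk)$ is faithful of dimension $r+3$.

If $s>0$, then $V$ is already faithful.
Indeed, for $x \in \bbP^1(\bbk)$ let $V_x \subseteq V$ be the space of
sections vanishing at $x$.
It equals $0 \oplus (\bbk\ell_x)^{\oplus s}$, where $\ell_x$ is a non-zero
linear form vanishing at $x$. So $V_x$ determines $x$.
Since $gV_x=V_{gx}$, an element acting trivially on $V$ fixes every point
of $\bbP^1(\bbk)$. It therefore lies in $N$, and is trivial.
Finally, $\dim V = r+s \le 2r$.
\end{proof}

\section{Plane Cremona Groups}
\label{sec:cr2}

We need the usual reduction to minimal surfaces \cite{Manin,Iskovskikh}.
The version for a group action over a perfect field can be found in
\cite[Theorem~5]{DolIsk2}.

\begin{thm}[Manin, Iskovskikh] \label{thm:mmp}
Every finite subgroup $G$ of $\Cr_2(\bbk)$ acts faithfully on a smooth
projective rational surface $X$ of one of the following kinds:
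\begin{enumerate}
\item there is a $G$-equivariant morphism $\phi : X \to C$ onto a smooth
projective curve of genus $0$, whose generic fiber is a smooth conic;
\item $X$ is a del Pezzo surface and $\Pic(X)^G$ has rank $1$.
\end{enumerate}
\end{thm}

Since $X$ is rational and $\bbk$ is infinite, $X$ has a $\bbk$-point.
It follows that $C \cong \bbP^1$ in case (a). By Ch\^atelet's theorem, it
also follows that $X \cong \bbP^2$ whenever $\overline{X} \cong \bbP^2$.

\begin{prop} \label{prop:conic}
In case \textup{(a)}, we have $\rdim_\bbk(G) \le 6$.
\end{prop}

\begin{proof}
We use the classical relative anticanonical embedding.
The sheaf $\cE = \phi_*(\omega_X^{-1})$ on $\bbP^1$ is $G$-equivariant,
coherent and torsion-free, so it is a $G$-equivariant vector bundle.
On the generic fiber $X_\eta$, the bundle $\omega_X^{-1}$ has degree $2$.
Its space of sections, which is the generic stalk $\cE_\eta$, therefore has
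dimension $3$ and embeds $X_\eta$ in a projective plane.
An element of $G$ acting trivially on both $\bbP^1$ and $\cE$ thus acts
trivially on $X_\eta$, and hence on $X$.
Now apply Theorem~\ref{thm:bundle} with $r=3$.
\end{proof}

For case (b), we recall some textbook facts about a del Pezzo surface $X$
of degree $d=K_X^2$; see \cite[\S III.3]{Kollar} and
\cite[Chapter~8]{Dolgachev}.
The surface $\overline{X}$ is $\bbP^1 \times \bbP^1$ or a blow-up of
$\bbP^2$ in $9-d$ points in general position.
The ring $\bigoplus_{n \ge 0} H^0(X,\omega_X^{-n})$ is generated by $4$
homogeneous elements if $d \le 2$.
If $d \ge 3$, then it is generated by $H^0(X,\omega_X^{-1})$, which has
dimension $d+1$, and $\omega_X^{-1}$ is very ample.
If $d=6$, the $(-1)$-curves on $\overline{X}$ form a hexagon and their sum
is an anticanonical divisor. If $d=7$, they form a chain of three curves.

\begin{prop} \label{prop:delPezzo}
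In case \textup{(b)}, either $X \cong \bbP^2$ or $\rdim_\bbk(G) \le 6$.
\end{prop}

\begin{proof}
Suppose $d \le 5$. Here we argue as in \cite[Lemma~7.3]{DHU}.
Let $R=\bigoplus_{n \ge 0} H^0(X,\omega_X^{-n})$, let $\fm$ be its ideal
of positive degree, and choose a $G$-stable graded complement $V$ to
$\fm^2$ in $\fm$.
Then $\dim V \le \max\{4,d+1\} \le 6$.
As $V$ generates $R$ and $X=\Proj R$, the action on $V$ is faithful.

Suppose $d=6$.
The hexagon $D$ is defined over $\bbk$ and is $G$-stable.
Let $V$ be the image of the restriction map
\[
H^0(X,\omega_X^{-1}) \to H^0(D,\omega_X^{-1}|_D) .
\]
Since $D$ is anticanonical, the kernel is a line and $\dim V=6$.
The sections in $V$ embed $D$ equivariantly in $\bbP^5$.
So an element $g$ acting trivially on $V$ acts trivially on $D$, and hence
on the tangent space of $\overline{X}$ at a vertex of the hexagon.
In characteristic $0$, a finite group of automorphisms of an irreducible
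variety acts faithfully on the tangent space at a fixed point
\cite[Lemma~4]{Popov}. Applied to $\langle g \rangle$, this gives $g=1$.

Suppose $\overline{X} \cong \bbP^1 \times \bbP^1$, and put $V=H^0(X,T_X)$.
Then $V \otimes \bar{\bbk} \cong \fsl_2(\bar{\bbk})^{\oplus 2}$.
The group $\Aut(\overline{X}) = \PGL_2(\bar{\bbk})^2 \rtimes C_2$ acts on
this space by conjugation and by exchanging the summands.
So $V$ is faithful of dimension $6$.

If $\overline{X}$ is a blow-up of $\bbP^2$ in one or two points, it has a
distinguished $(-1)$-curve: the only one, or the middle one of the chain.
This curve is defined over $\bbk$ and is $G$-stable.
But $\Pic(X)^G$ has rank $1$ and contains $K_X$, so it has no class of
negative square. Thus these surfaces do not occur.

The only surface left is $X \cong \bbP^2$.
\end{proof}

\begin{rem}
For $d=6$, the proof of \cite[Proposition~8.3]{DHU} appeals to the bound
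$d+1$, which gives only $7$. Restriction to the hexagon supplies the
remaining step.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Positive characteristic is Proposition~\ref{prop:poschar}.
Let $\cha(\bbk)=0$ and let $G \subseteq \Cr_2(\bbk)$ be finite.
By Theorem~\ref{thm:mmp} and Propositions~\ref{prop:conic}
and~\ref{prop:delPezzo}, either $\rdim_\bbk(G) \le 6$ or $G$ embeds in
$\PGL_3(\bbk)$.
In the second case, the action on $\fsl_3(\bbk)$ gives
$\rdim_\bbk(G) \le 8$, and Proposition~\ref{prop:plane} improves this to
$6$ when $\sqrt{-3} \notin \bbk$.
Propositions~\ref{prop:six} and~\ref{prop:eight} show that these bounds are
attained.
\end{proof}

\end{document}
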